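\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textsc{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\C{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\id{\mathrm{id}}

\begin{document}
\begin{titlepage}
\begin{center}
{\huge The Exact Regularity of Isotropic Cosmological Singularities}

\vspace{1cm}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\vspace{0.7cm}
\begin{abstract}
We determine all differentiability classes, from H\"older continuous to analytic, in which an \emph{FRW} universe can be extended. The scale factor, the spatial curvature and the topology of the complete slices are arbitrary, and no symmetry, causality condition or field equation is imposed on the extension. For simply connected slices the answer is given by one linear differential equation, whose coefficient is built from the scale factor and the electric parts of the Bel-Robinson energy. The proof rests on a rigidity theorem for general spacetimes: a H\"older extension which reaches a smooth conformal boundary must agree with it. We use this theorem to find the exact H\"older exponent of conformally regular singularities also in the absence of any symmetry.
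\end{abstract}
\end{titlepage}

\section{Introduction}
There are two ways of measuring the strength of a spacetime singularity. One may list the quantities that diverge on approach to it, or one may ask in which differentiability classes the metric can be continued beyond it. For \textsc{FRW} universes the first way was followed by Cotsakis and Klaoudatou \cite{ck1,ck2}. They sorted the finite time singularities into types $(S_i,N_j,B_l)$ according to the behaviour of the Hubble rate, the scale factor and the Bel-Robinson energy. Related schemes, based on the fluid variables or on power expansions, are given in \cite{not,cv,fl}. In this paper we obtain a classification of the second kind, by conditions which are necessary and sufficient for every scale factor.

An \emph{extension} of class $\C$ of a spacetime $(M,g)$ is a smooth isometric embedding onto a proper open subset of a connected Lorentzian manifold $(\tilde M,\tilde g)$ whose metric is locally of class $\C$. A point of $\partial M$ is a \emph{future boundary point} if it ends a smooth timelike curve of $\tilde M$ which otherwise lies in $M$ and is future directed there. If such a point exists we speak of a future extension. Every extension is a future or a past one, cf. \cite{sb23}, so by time reversal it is enough to treat the future.

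Several parts of the extension problem are understood. Sufficient conditions are known for Milne-like universes \cite{gl,ling20} and for flat quasi-de Sitter ones \cite{yq,glq}. Nomura and Yoshida \cite{ny} showed that, for incomplete universes with $a\to0$, these are the only asymptotics which avoid a parallelly propagated curvature singularity. Sbierski proved that big bangs with particle horizons have no Lipschitz extension \cite{sb22}. Continuous extensions have been excluded for classes of universes without particle horizons \cite{sb23,ling24}, and by volume methods under hypotheses on the rate of collapse or on the extension \cite{le,gu}. Compact hyperbolic slices were considered in \cite{ikks}, and optimal classes above $C^2$ were found for the McVittie horizon in \cite{li}. To our knowledge there has been no necessary and sufficient condition for a general scale factor. Even the best H\"older exponent of the simple singularity $a=a_s+c(t_+-t)^\alpha$, $0<\alpha<1$, appears to have been unknown.

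Our starting point is the following result of Sbierski (\cite{sb18}, Proposition 2.2, as restated in Section 2 of \cite{sbu}).

\begin{theorem}\label{chart}
Around a future boundary point of a continuous extension of a globally hyperbolic spacetime $M$ there is a coordinate box, centred at that point, in which $\tilde g$ is as close as we please to the Minkowski metric, and a Lipschitz function $f$ with $f(0)=0$, such that the region $\OO=\{x^0<f(\bar x)\}$ lies in $M$ and the graph of $f$ consists of future boundary points.
\end{theorem}

The difficulty is that nothing relates these coordinates to the cosmological ones. Chru\'sciel \cite{ch} proved local uniqueness of conformal boundaries for metrics of class at least $C^{1,1}$. Sbierski \cite{sbu} proved local uniqueness of Lipschitz extensions anchored by a common curve, and showed that it fails for a pair of H\"older extensions. We prove that uniqueness holds at H\"older regularity, even conformally, when the other extension is smooth and the dimension is at least three.

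The classification is stated in Section 2. The uniqueness theorem is proved in Section 3 and the classification is deduced from it in Section 4. Section 5 contains applications, including one to universes without symmetry.

\section{Classification}
Let $M=(t_-,t_+)\times\Sigma$, with $t_+\leq\infty$, carry the metric
\be
g=-dt^2+a^2(t)\,d\sigma^2 .
\ee
Here $a$ is smooth and positive, and $(\Sigma,d\sigma^2)$ is a complete connected 3-manifold of constant curvature $k=0,\pm1$. We write $\Sigma=\Sigma_0/\Pi$ with $\Sigma_0$ simply connected. The electric parts of the Bel-Robinson energy \cite{ck1} are $|E|^2=3\EE^2$ and $|D|^2=3\DD^2$, where
\be
\EE=\frac{\ddot a}{a},\qquad \DD=H^2+\frac{k}{a^2},\qquad H=\frac{\dot a}{a}.
\ee
In general relativity $\DD=\mu/3$ and $\EE=-(\mu+3p)/6$, with $\mu$ the density and $p$ the pressure.

We use the conformal time $\eta$ and the affine parameter $v$ of light rays, given by $d\eta=dt/a$ and $dv=a\,dt$. Their limits at $t_+$ are $\eta_+$ and $v_+$. The separation of neighbouring light rays obeys the deviation equation
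\be\label{jac}
\frac{d^2Y}{dv^2}=QY,\qquad Q=\frac{\EE-\DD}{a^2}=-\frac12\,\mathrm{Ric}\Big(\frac{d}{dv},\frac{d}{dv}\Big).
\ee
Differentiation shows that its solutions are $Y=a\chi(\eta)$ with $\chi''+k\chi=0$.

From now on $\C$ is any one of the classes
$$
C^{r,\beta}\quad(r=0,1,2,\dots,\ \ 0\leq\beta\leq1,\ \ r+\beta>0),\qquad C^\infty,\qquad C^\omega ,
$$
where $C^{r,0}=C^r$, and $a$ is taken analytic in the last case. Unless $k=1$ and $\eta_+=\infty$, the universe belongs to exactly one of the following three categories. In each we single out a variable $s$, tending to zero at $t_+$, and a solution $Y_0$ of (\ref{jac}):
\begin{description}
\item[$X_1$] $\eta_+<\infty$, any $k$; \quad $s=\eta_+-\eta$, \quad $Y_0=a$.
\item[$X_2$] $\eta_+=\infty$, $k=-1$; \quad $s=e^{-2\eta}$, \quad $Y_0=ae^{\eta}$.
\item[$X_3$] $\eta_+=\infty$, $k=0$; \quad $s=1/\eta$, \quad $Y_0=a\eta$.
\end{description}

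\begin{theorem}\label{main}
For an \textsc{FRW} universe with simply connected slices the following are equivalent:
\begin{description}
\item[(i)] There is a future extension of class $\C$.
\item[(ii)] $v_+<\infty$, and some solution of (\ref{jac}) is of class $\C$ in $v$ up to $v_+$ and does not vanish there.
\item[(iii)] The universe belongs to $X_1$, $X_2$ or $X_3$, and $Y_0$ is of class $\C$ in $s$ up to $s=0$ and is positive there.
\end{description}
For slices $\Sigma_0/\Pi$, a necessary and sufficient condition for (i) is that (iii) holds and, in addition, that the limit set of $\Pi$ is not the whole sphere at infinity in the case $X_2$, and that $\Pi$ is trivial or infinite cyclic in the case $X_3$.
\end{theorem}

Note that we assume no monotonicity, no expansion and no limit for $a$ or $H$. For simply connected slices, the implication from (iii) to (i) is essentially the construction of \cite{gl,ling20,glq}. The main content of the theorem is the converse: no other extension, however it is attached, is more regular than these.

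\section{Conformal boundaries}
In this Section $n\geq3$ and $0<\beta<1$. We write $x=(x^0,\bar x)\in\R^n$, $e_0,\dots,e_{n-1}$ for the standard basis, $m$ for the Minkowski metric and $x\cdot y=m(x,y)$. Lengths and balls are Euclidean, and $\BB_R$ is the ball of radius $R$ about the origin. The H\"older seminorm and the norms of $C^{0,\beta}$ and $C^{1,\beta}$ are $[\,\cdot\,]_\beta$, $\|\cdot\|_\beta$ and $\|\cdot\|_{1,\beta}$.

\begin{theorem}\label{rigid}
Let $h$ be a $C^{0,\beta}$ Lorentzian metric near $0\in\R^n$ for which $e_0$ is timelike. Let $\OO$ be the part $x^0<f(\bar x)$ of a neighbourhood of $0$, where $f$ is Lipschitz and $f(0)=0$. Let $F$ be a smooth map of $\OO$ into a smooth, strongly causal, $n$-dimensional spacetime $(\hat M,\hat g)$, with
$$F^*\hat g=\lambda^2h,\qquad\lambda>0 .$$
If $F(-re_0)$ tends to a point $q\in\hat M$ as $r\to0^+$, then near $0$ the map $F$ is the restriction of a $C^{1,\beta}$ diffeomorphism between neighbourhoods of $0$ and $q$.
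\end{theorem}

No bound is assumed on $\lambda$ or on the boost contained in $dF$. We need three lemmas. The first is an inequality of Korn type for the conformal Killing operator
$$
(Su)_{ij}=\tfrac12(\partial_iu_j+\partial_ju_i)-\tfrac1n(\partial_lu^l)\,m_{ij}.
$$
It follows from the method of integral representations of Reshetnyak and Smith \cite{re,sm}, and we include the argument.

Let $\Delta$ be an open set, star-shaped with respect to every point of a ball $\BB\subset\Delta$ of centre $z_0$ and radius $r_0$, and contained in the concentric ball of radius $R_0$. Any two points $x,x'\in\Delta$ are then joined in $\Delta$ by a path of length at most $C|x-x'|$, with $C=C(r_0,R_0)$.

\begin{lemma}\label{korn}
There is $C=C(n,\beta,r_0,R_0)$ such that every $u\in C^{1,\beta}(\overline\Delta,\R^n)$ satisfies
$$\|u\|_{1,\beta,\Delta}\leq C\Big([Su]_{\beta,\Delta}+\sup_{\BB}|u|\Big).$$
\end{lemma}

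\begin{proof}
By mollifying on slightly contracted copies of $\Delta$ we may take $u$ smooth. With $\sigma=Su$ and $\phi=\partial_lu^l/n$ we have
$$
\partial_i\partial_ju_l=\partial_i\sigma_{jl}+\partial_j\sigma_{il}-\partial_l\sigma_{ij}
+m_{jl}\partial_i\phi+m_{il}\partial_j\phi-m_{ij}\partial_l\phi .
$$
The linearized Ricci tensor of $\partial_iu_j+\partial_ju_i$ vanishes. Hence $(n-2)\partial_i\partial_j\phi+m_{ij}\Box\phi$ is a linear combination, with constant coefficients, of second derivatives of $\sigma$. Taking the trace and using $n\geq3$, we see that the same is true of $\partial_i\partial_j\phi$, and so of all third derivatives of $u$.

Now average Taylor's formula
\begin{align*}
du(x)={}&du(z)+(x-z)^i\partial_idu(z)\\
&+\int_0^1s\,(x-z)^i(x-z)^j(\partial_i\partial_jdu)\big((1-s)x+sz\big)\,ds
\end{align*}
over $z$, against a fixed function in $C_c^\infty(\BB)$ of integral one. After integration by parts, the first two terms give an affine function of $x$ with coefficients bounded by $C\sup_\BB|u|$. In the last term we express $\partial^3u$ through $\partial^2\sigma$ and integrate by parts twice in $z$. It becomes
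$$
\int_0^1I_s(x)\,\frac{ds}{s},\qquad I_s(x)=\int_\BB \mathcal K(x,z)\,\sigma\big((1-s)x+sz\big)\,dz ,
$$
where $\mathcal K$ is smooth, compactly supported in $z$, and $\int\mathcal K\,dz=0$.

We may therefore subtract from $\sigma$ its value at $z=z_0$, which gives $|I_s|\leq Cs^\beta[\sigma]_\beta$. An $x$-derivative falling on $\sigma$ equals $(1-s)/s$ times a $z$-derivative, so another integration by parts gives $|\partial I_s|\leq Cs^{\beta-1}[\sigma]_\beta$. Consequently
$$|I_s(x)-I_s(x')|\leq C[\sigma]_\beta\min\big(s^\beta,\,s^{\beta-1}|x-x'|\big).$$
The integral of the right side against $ds/s$ is at most $C[\sigma]_\beta|x-x'|^\beta$. This bounds $\|du\|_\beta$, and $u$ is bounded by integrating from $z_0$.
\end{proof}

The second lemma propagates closeness of conformal maps from $\BB$ to all of $\Delta$. Let $\Delta'$ be the $\kappa$-neighbourhood of $\Delta$, for some $\kappa>0$.

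\begin{lemma}\label{cont}
There are $\delta_0,\epsilon_0,C>0$, depending only on $n,\beta,r_0,R_0,\kappa$, with the following property. Let $F:\Delta\to\hat M$ be smooth and $\Phi:\Delta'\to\hat M$ a smooth embedding. Suppose that $F^*\hat g$ and $\Phi^*\hat g$ are conformal to metrics $h$ and $\hat h$ with
$$\|h-m\|_{\beta,\Delta}+\|\hat h-m\|_{C^1(\Delta')}\leq\epsilon\leq\epsilon_0,$$
and put $u=\Phi^{-1}\circ F-\id$ wherever this is defined.
\begin{description}
\item[(a)] If $u$ is defined on $\Delta$ and $\|u\|_{1,\beta,\Delta}\leq\delta_0$, then $\|u\|_{1,\beta,\Delta}\leq C(\epsilon+\sup_\BB|u|)$.
\item[(b)] If $u$ is defined on $\BB$ and $\|u\|_{1,\beta,\BB}\leq\epsilon$, then $u$ is defined on $\Delta$ and $\|u\|_{1,\beta,\Delta}\leq C\epsilon$.
\end{description}
\end{lemma}

\begin{proof}
In (a) we have $(\id+u)^*\hat h=\nu h$ for some function $\nu$. The $m$-trace of this equation gives $\|\nu\|_\beta\leq C$, and its trace-free part then gives $\|Su\|_\beta\leq C(\epsilon+\|u\|_{1,\beta}^2)$. We insert this in Lemma \ref{korn} and absorb the quadratic term.

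For (b), let $\Delta_\theta=z_0+\theta(\Delta-z_0)$ for $\theta_0\leq\theta<1$, where $\theta_0=r_0/(2R_0)$. These sets have compact closure in $\Delta$ and are star-shaped with respect to the ball of radius $\theta_0r_0$ about $z_0$. So (a) holds on all of them with common constants $\delta_1<\kappa$ and $C_1\geq1$. Take $4C_1\epsilon_0\leq\delta_1$.

Consider the set of $\theta$ for which $u$ is defined on $\Delta_\theta$ with norm at most $\delta_1$. It contains $\theta_0$, and it is closed in $[\theta_0,1)$. For each such $\theta$, part (a) improves the bound to $2C_1\epsilon\leq\delta_1/2$. Then $F(\overline{\Delta_\theta})\subset\Phi(\Delta')$, so $u$ is smooth near $\overline{\Delta_\theta}$ and its norm varies continuously with $\theta$. The set is therefore also open, and we let $\theta\to1$.
\end{proof}

The third lemma says that normal coordinates are almost flat \emph{uniformly in the boost}. The same cancellation underlies Penrose's plane wave limit \cite{pe}. Norms in $\hat M$ refer to a fixed chart around $q$.

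\begin{lemma}\label{boost}
Let $q'$ be near $q$, and let $L:\R^n\to T_{q'}\hat M$ be linear with $L^*\hat g=\ell^2h_0$, where $\ell>0$ and $h_0$ is a constant metric near $m$. Put $\Phi=\exp_{q'}\circ L$. For each $R$, and all sufficiently small $\|L\|$,
$$\|\ell^{-2}\Phi^*\hat g-h_0\|_{C^1(\BB_R)}\leq C_R\|L\|^2 ,$$
with $C_R$ independent of $q'$, $L$ and $\ell$.
\end{lemma}

\begin{proof}
In orthonormal frames, $L$ is $\ell$ times a Lorentz matrix. Such a matrix has singular values $e^\vartheta,1,\dots,1,e^{-\vartheta}$, and so
\be\label{wedge}
|Ly\wedge Lz|\leq C\ell\,\|L\|\,|y|\,|z| .
\ee
Transport the Jacobi field $d\Phi_{sy}(sz)$ back to $q'$ along the geodesic $s\mapsto\Phi(sy)$, and write the result as $LJ(s)$. Then $J(0)=0$, $J'(0)=z$, and for every $z'$
$$
h_0(J'',z')=-\ell^{-2}\,\mathcal R_{sLy}(LJ\wedge Ly,\ Lz'\wedge Ly).
$$
Here $\mathcal R_X$ is the curvature at $\exp_{q'}X$, transported back to $q'$ and regarded as a bilinear form on bivectors. It is smooth in $(q',X)$. By (\ref{wedge}) the coefficients of this linear equation, and their first $y$-derivatives, are $O(\|L\|^2)$ for $|y|\leq R$. Hence $J(1)=z+O(\|L\|^2|z|)$ in $C^1(\BB_R)$. Since $\ell^{-2}(\Phi^*\hat g)_y(z,z)=h_0(J(1),J(1))$, the lemma follows.
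\end{proof}

We also use Liouville's theorem, cf. \cite{kr}. For $n\geq3$, a smooth conformal map of a connected open subset of Minkowski space which fixes $0$, with differential the identity there, is one of the maps
$$
A_b(y)=\frac{y+(y\cdot y)\,b}{w_b(y)},\qquad w_b(y)=1+2\,b\cdot y+(b\cdot b)(y\cdot y).
$$
Where $w_b\neq0$, the map $A_b$ has inverse $A_{-b}$ and $A_b^*m=w_b^{-2}m$. The polynomial $w_b$ has a zero unless $b=0$: it is affine if $b\cdot b=0$, and otherwise it vanishes at $-b/(b\cdot b)$.

\medskip
\begin{proof}[Proof of Theorem \ref{rigid}]
A linear change of coordinates preserving the direction $e_0$ gives $h(0)=m$ and keeps the form of $\OO$. Let $l\geq4$ be a Lipschitz constant for $f$, and let
$$K=\{x^0<-l|\bar x|\},\qquad d(x)=\mathrm{dist}(x,\partial K).$$
Near $0$ the cone $K$ lies in $\OO$, and each $x\in K$ is joined to $2x^0e_0$ and to $\frac12x^0e_0$ by timelike segments in $K$. Strong causality then implies that $F(x)\to q$ as $x\to0$ in $K$. We work so near $0$ that $F$ maps $K$ into a convex normal neighbourhood of $q$, in which all inverse exponential maps are taken. Define
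$$
\Phi_{x,\rho}(y)=\exp_{F(x)}(\rho\,dF_x\,y),\qquad G_{x,\rho}(y)=\Phi_{x,\rho}^{-1}\big(F(x+\rho y)\big),
$$
so that $G_{x,\rho}$ fixes $0$ and its differential there is the identity.

Fix a small $\delta=\delta(n,\beta)>0$. Let $\rho(x)$ be the largest number $\rho\leq d(x)/2$ such that
$$\|G_{x,\rho'}-\id\|_{1,\beta,\BB_1}\leq\delta\quad\text{for all }\rho'\leq\rho .$$
Since $F$ is smooth, $\rho(x)$ has a positive lower bound on compact subsets of $K$ near $0$. For $\rho=\rho(x)$ the vectors $G_{x,\rho}(e_i)$ are $\delta$-close to the $e_i$, and their images under $\rho\,dF_x$ tend to zero as $x\to0$. Thus
\be\label{small}
\rho(x)\,\|dF_x\|\to0\quad\text{as }x\to0\text{ in }K .
\ee
By Lemma \ref{boost}, $(\rho\lambda(x))^{-2}\Phi_{x,\rho}^*\hat g$ is then close to $m$. Its pull-back by $G_{x,\rho}$ is $(\lambda(x+\rho y)/\lambda(x))^2h(x+\rho y)$. Hence, for $x$ near $0$,
\be\label{harnack}
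\tfrac12\lambda(x)\leq\lambda(x')\leq2\lambda(x)\quad\text{whenever }|x'-x|\leq\rho(x).
\ee

\emph{Step 1: compactness.} Let $x_j\to0$ in $K$ and $\rho_j>0$. Let $U\ni0$ be a connected open set, each compact subset of which is mapped into $K$ by $y\mapsto x_j+\rho_jy$ for large $j$. Assume that
\be\label{hyp}
\liminf_{j}\ \rho(x_j+\rho_jy)/\rho_j>0\quad\text{for every }y\in U .
\ee
We claim that a subsequence of $G_j=G_{x_j,\rho_j}$ converges in $C^{1,\beta}_{\rm loc}(U)$ to some $A_b$ with $w_b>0$ on $U$.

Rescaling $y$ by a constant, we may assume $\rho_j\leq\rho(x_j)$ and $\overline{\BB_1}\subset U$. Write $\Phi_j=\Phi_{x_j,\rho_j}$. By (\ref{small}) and Lemma \ref{boost}, constant multiples of $\Phi_j^*\hat g$ tend to $m$ in $C^1_{\rm loc}(\R^n)$. Also $h(x_j+\rho_jy)\to m$ in $C^{0,\beta}_{\rm loc}$. So a subsequence of $G_j$ converges in $C^1(\overline{\BB_1})$ to a map $\id+u$ which is conformal for $m$ and has $\|u\|_{1,\beta}\leq\delta$.

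For this map $Su$ is a homogeneous quadratic expression in $du$. A difference quotient $u'$ of $u$ thus satisfies $[Su']_\beta\leq C\delta\|u'\|_{1,\beta}$ on a slightly smaller ball, and Lemma \ref{korn} bounds $\|u'\|_{1,\beta}$ by $C\sup|u'|$. Hence $u\in C^{2,\beta}_{\rm loc}$. The same absorption, applied to the differentiated equation, shows inductively that $u$ is smooth. By Liouville's theorem $\id+u=A_b$, and $|b|\leq C\delta$ because $w_b=1+O(\delta)$ on $\BB_1$.

We now apply Lemma \ref{cont} to $F(x_j+\rho_jy)$ and $\Phi_j\circ A_b$, so that $u_j=A_b^{-1}\circ G_j-\id$. On $\BB_1$ the $u_j$ have norm at most $C\delta\leq\delta_0$ and tend to zero uniformly. By (a) they tend to zero in $C^{1,\beta}(\BB_1)$. By (b), applied to concentric balls, the open set of points near which $u_j\to0$ in $C^{1,\beta}$ is also closed in $U\cap\{w_b>0\}$. It therefore contains the component $U_b$ of the origin, and on $U_b$
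\be\label{lam}
\lambda(x_j+\rho_jy)/\lambda(x_j)\to1/w_b(y).
\ee
If $U_b$ had a boundary point $y_*$ in $U$, then $w_b(y_*)=0$. But (\ref{harnack}), (\ref{hyp}) and (\ref{lam}) show that $1/w_b$ varies by at most a factor $4$ on the part of $U_b$ near $y_*$. Hence $U_b=U$, and the claim is proved.

\emph{Step 2: an interior bound.} We show that $\rho(x)\geq c\,d(x)$ near $0$ for some $c>0$. The argument is the point selection familiar from estimates of the harmonic radius \cite{an}.

If the bound fails, there are $x_j'\to0$ with $d(x'_j)/\rho(x'_j)\to\infty$. On the ball of radius $d(x_j')/2$ about $x_j'$ let $d_j$ be the distance to its boundary. Choose $x_j$ in this ball where $d_j/\rho$ is at least half of its supremum, and set $\rho_j=\rho(x_j)$. Then $d_j(x_j)/\rho_j\to\infty$, and $\rho(x)\geq\rho_j/4$ for $|x-x_j|\leq d_j(x_j)/2$. Step 1 applies with $U=\R^n$ and forces $b=0$, so a subsequence of $G_j$ tends to $\id$ in $C^{1,\beta}(\overline{\BB_1})$. On the other hand $\rho_j<d(x_j)/2$, so the maximality of $\rho(x_j)$ gives $\|G_j-\id\|_{1,\beta,\BB_1}=\delta$. This is a contradiction.

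\emph{Step 3: a limit with no pole at the vertex.} Take now $\rho_j=r_j=2^{-j}$, $x_j=-r_je_0$ and $L_j=r_j\,dF_{x_j}$. By Step 2, $\|L_j\|\to0$ and Step 1 applies to every subsequence, with $U=K+e_0$. The vertex of this cone is $e_0$. We must find a limit $A_b$ with $w_b(e_0)>0$.

Let $T$ be a smooth function near $q$ with timelike gradient. Define
$$
\omega(r)=d(T\circ F)_{-re_0}(e_0),\qquad \ell(r)=r\lambda(-re_0),\qquad Z(r)=\frac{r\,\omega(r)}{\ell(r)^2},
$$
with the sign of $T$ chosen so that $\omega>0$. The vectors $L_j(e_0\pm\frac12e_i)$ are timelike with the same time orientation, and on such vectors $dT$ is comparable to the norm. Hence $r_j\omega(r_j)=dT(L_je_0)$ is comparable to $\|L_j\|$. Since $\ell(r_j)\leq C\|L_j\|$, we obtain
\be\label{zinf}
Z_j:=Z(r_j)\geq c/\|L_j\|\to\infty .
\ee

Consider any subsequence along which $G_j\to A_b$. The covectors $dT\circ L_j/dT(L_je_0)$ are bounded, so we may assume that they converge to some $\xi$. Then $\xi(e_0)=1$, and $\xi\geq0$ on the closed future cone of $m$. On bounded sets $d(T\circ\Phi_j)=dT\circ L_j+O(\|L_j\|^2)$. Together with (\ref{lam}) this gives, for every $s>0$,
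$$
\frac{Z(sr_j)}{Z(r_j)}\to\frac{P(s)}{s},\qquad P(s)=\xi\big(V(1-s)\big),
$$
where
$$
V(\zeta)=w_b(\zeta e_0)^2\,(dA_b)_{\zeta e_0}e_0=(1+\zeta^2\,b\cdot b)\,e_0-2\zeta(1-\zeta b^0)\,b .
$$
For all real $\zeta$ we have $V\cdot V=-w_b(\zeta e_0)^2\leq0$ and $V^0=(1-\zeta b^0)^2+\zeta^2|\bar b|^2\geq0$. So $P$ is a polynomial of degree at most two, nonnegative on the whole real line, with $P(1)=1$. Therefore
$$
\frac{Z_{j-1}+Z_{j+1}}{Z_j}\to\tfrac12P(2)+2P(\tfrac12)=\tfrac94P(1)+\tfrac14P(-1)\geq\tfrac94 .
$$

As every subsequence has a further subsequence of this kind, $Z_{j-1}+Z_{j+1}\geq\frac{11}{5}Z_j$ for all large $j$. By (\ref{zinf}) there is a large $j$ with $Z_j\geq Z_{j-1}$, and from then on $Z_{j+1}\geq\frac65Z_j$ by induction. Thus $\ell(r_j)^2=r_j\omega(r_j)/Z_j$ decays exponentially in $j$. We can therefore choose a subsequence along which $\ell(r_{j+1})/\ell(r_j)$ has a limit less than one and $G_j\to A_b$.

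Put $W(s)=w_b((1-s)e_0)$. By (\ref{lam}) the limit just mentioned is $1/(2W(\frac12))$, so $W(\frac12)>\frac12$. The polynomial $W$ has degree at most two and is positive for all $s>0$, so it is convex. Since $W(1)=1$,
$$w_b(e_0)=W(0)\geq2W(\tfrac12)-W(1)>0 .$$

\emph{Step 4: reaching the boundary.} Keep this subsequence, and choose $\theta>0$ such that $w_b(e_0+y)>0$ for $|y|\leq3\theta$. Let
$$
F_j(y)=F(r_jy),\qquad \Psi_j(y)=\Phi_j\big(A_b(e_0+y)\big),
$$
$$
\Delta_j=\big\{|y^0|<\theta,\ \ |\bar y|<\theta/(8l),\ \ y^0<f(r_j\bar y)/r_j\big\}.
$$
Let $\BB$ be the ball of radius $\theta/(16l)$ about $-\theta e_0/2$, whose closure lies in $K$. For $z\in\BB$ and $y\in\Delta_j$ we have
$$z^0<-l(2|\bar y|+|\bar z|)\leq f(r_j\bar y)/r_j-l|\bar y-\bar z| ,$$
so the segment from $z$ to $y$ lies in $\Delta_j$. The constants of Lemma \ref{cont} for $\Delta_j$, with $\kappa=\theta$, are thus independent of $j$.

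By Step 3, $\Psi_j^{-1}\circ F_j\to\id$ in $C^{1,\beta}(\overline\BB)$. Part (b) of that lemma gives $\|\Psi_j^{-1}\circ F_j-\id\|_{1,\beta,\Delta_j}\to0$. Fixing one large $j$, we conclude that $F$ is $C^{1,\beta}$ on $\overline\OO$ near $0$, with invertible differential at $0$. Whitney's extension theorem and the inverse function theorem complete the proof.
\end{proof}

\section{Proof of the classification}
\emph{Equivalence of (ii) and (iii).} A change of variable whose derivative is of class $\C$ and does not vanish preserves the class $\C$. In each category $dv$ is a constant multiple of $Y_0^2\,ds$, so (iii) implies (ii).

Conversely, let $Y=a\chi$ be as in (ii), with $Y(v_+)>0$. Then
$$s'=\int_v^{v_+}\frac{dv}{Y^2}=\int_\eta^{\eta_+}\frac{d\eta}{\chi^2}$$
is finite, and $Y$ is of class $\C$ in $s'$. If $\eta_+<\infty$, finiteness forces $\chi(\eta_+)\neq0$. If $\eta_+=\infty$, it forces either $k=-1$ and $\chi=c(e^\eta+c'e^{-\eta})$, or $k=0$ and $\chi=c(\eta+c')$, with $c>0$. In all three cases $Y/Y_0$ is a positive analytic function of $s$ near $s=0$, and $ds'/ds$ is a constant multiple of $(Y_0/Y)^2$. This gives (iii).

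\medskip
\emph{Conformal models.} We embed the universal cover $M_0$ of $M$ conformally in a globally hyperbolic spacetime $\hat M$, as follows.
\begin{description}
\item[$X_1$] $\hat M=\R\times\Sigma_0$ with $\hat g=-d\eta^2+d\sigma^2$. Let $\HH=\{\eta=\eta_+\}$.
\item[$X_2$] $(\hat M,\hat g)$ is Minkowski space. The embedding is $X=-e^{-\eta}x$, with $x$ on the future unit hyperboloid, so that $s=-X\cdot X$. Let $\HH$ be the past light cone of the origin without its vertex.
\item[$X_3$] $\hat M$ is the Einstein static universe, with time $T$, polar angle $\psi$ and metric $g_E$. The embedding is $\eta\pm|x|=\tan\frac12(T\pm\psi)$. Let $\HH=\{T+\psi=\pi,\ 0<T<\pi\}$ be future null infinity. Near $\HH$ we use the representative $\hat g=g_E/\sin^2T$, and $s=(\cos T+\cos\psi)/\sin T$.
\end{description}
Every future inextendible timelike curve of $M_0$ has an endpoint in $\hat M$. This lies on $\HH$ or is a single exceptional point, the vertex in $X_2$ and timelike infinity in $X_3$. Near each point of $\HH$, both $\hat g$ and $s$ are analytic, $ds\neq0$, and
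\be\label{model}
M_0=\{s>0\},\qquad g=Y_0(s)^2\,\hat g .
\ee
We shall prove that (i) is equivalent to (iii) together with the condition
\begin{description}
\item[(I)] Some point of $\HH$ has a neighbourhood $\mathcal V$ such that the projection $M_0\to M$ is injective on $\mathcal V\cap M_0$.
\end{description}

\emph{Sufficiency.} Extend $Y_0$ to small negative $s$ as a positive function of class $\C$. Shrink $\mathcal V$, and glue $(\mathcal V,Y_0^2\hat g)$ to $M$ along $\mathcal V\cap M_0$. The result is Hausdorff, because a sequence with $s\to0$ has no limit in $M$. It is a future extension of class $\C$.

\medskip
\emph{Necessity.} Given a future extension of class $\C$, take the chart of Theorem \ref{chart}. Since $\OO$ is simply connected, its inclusion in $M$ lifts to an isometric embedding $F:\OO\to M_0$. The vertical lines in $\OO$ are future inextendible in $M$, so $t\to t_+$ along them.

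We first exclude the case $k=1$, $\eta_+=\infty$, which for a big bang with spherical slices is contained in \cite{sb23}. Let $x\ll x'$ be points of the vertical axis near $0$, and form their causal diamond within $\OO$. It stays away from the sides of the box. It also stays away from the graph, since the corresponding diamond in $M$ is compact. By the limit curve theorem it is compact.

Let $z$ be a point of this diamond at which $x^1$ is largest. Then $z$ lies neither in $I^+(x,\OO)$ nor in $I^-(x',\OO)$, since otherwise a small timelike displacement within the diamond would increase $x^1$. So $z$ is joined to $x$ and to $x'$ by null geodesics with no interior conjugate points. For $k=1$ each of these lasts a conformal time at most $\pi$. Hence $\eta(x')-\eta(x)\leq2\pi$, and letting $x'\to0$ gives $\eta_+<\infty$.

The universe therefore belongs to one of the three categories, and $F$ converges in $\hat M$ along the axis. The metric $\tilde g$ is $C^{0,\beta}$ for some $0<\beta<1$. By Theorem \ref{rigid}, $F$ extends to a $C^{1,\beta}$ diffeomorphism near $0$. It maps the graph injectively into the union of $\HH$ and the exceptional point, so some point of the graph is sent to a point $q'\in\HH$.

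Around $q'$ choose a small box $\mathcal V$ with coordinates $(s,z^1,z^2,z^3)$ such that $\partial_1=\partial/\partial z^1$ is spacelike. The image of the part of $\OO$ near $0$ meets the connected set $\mathcal V\cap\{s>0\}$ in a nonempty open subset. This subset is also relatively closed, because $s=0$ on the image of the graph. Hence it is all of $\mathcal V\cap\{s>0\}$. This proves (I). It also shows that $G=F^{-1}$ is a $C^{1,\beta}$ diffeomorphism on $\mathcal V$, smooth for $s>0$, with
\be\label{iso}
G^*\tilde g=Y_0(s)^2\,\hat g\qquad(s>0).
\ee
The left side is $C^{0,\beta}$ and nondegenerate up to $s=0$. So $Y_0$ is $C^{0,\beta}$ and positive up to $s=0$, which is (iii) for all classes below Lipschitz.

For the other classes put $\varphi=Y_0'/Y_0$. By (\ref{iso}) the Christoffel symbols are related by
\begin{multline}\label{chr}
\partial_i\partial_jG+\tilde\Gamma(G)(\partial_iG,\partial_jG)\\
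=\hat\Gamma^l_{ij}\partial_lG+\varphi(s)\big(\partial_is\,\partial_jG+\partial_js\,\partial_iG-\hat g_{ij}\,dG(\hat\nabla s)\big).
\end{multline}
Set $i=j=1$ and integrate over a short fixed interval of $z^1$, keeping $s$, $z^2$, $z^3$ constant:
\begin{multline}\label{avg}
\varphi(s)\int\hat g_{11}\,dG(\hat\nabla s)\,dz^1\\
=-\big[\partial_1G\big]+\int\big(\hat\Gamma^l_{11}\partial_lG-\tilde\Gamma(G)(\partial_1G,\partial_1G)\big)\,dz^1 .
\end{multline}
Since $dG$ is continuous and invertible, one component of the integral on the left stays away from zero for small $s\geq0$. Thus (\ref{avg}) expresses $\varphi$ without second derivatives of $G$.

If $\tilde g$ is Lipschitz, it follows that $\varphi$ is bounded and $Y_0$ is Lipschitz. Suppose next that $\tilde g\in C^{r,\beta'}$ with $r\geq1$ and $0\leq\beta'\leq1$. If $G$ is $C^{i+1}$ up to $s=0$, with $0\leq i\leq r-1$, then (\ref{avg}) gives $\varphi\in C^i$, and (\ref{chr}) gives $G\in C^{i+2}$. By induction $G\in C^{r+1}$. One more use of (\ref{avg}) yields $\varphi\in C^{r-1,\beta'}$, that is, $Y_0\in C^{r,\beta'}$. This also settles $C^\infty$.

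Finally let $\tilde g$ be analytic. Then $G$ is smooth up to $s=0$, and it maps a null geodesic which meets $\HH$ transversally at $q'$ to a geodesic of $\tilde g$. The Ricci curvature along the latter is analytic in the affine parameter. So $Q$ is analytic at $v_+$, and by (\ref{jac}) so is $Y_0$. This is (ii).

\medskip
\emph{The topological condition.} It remains to decide when (I) holds. In the case $X_1$ it always does.

In the case $X_2$, the group $\Pi$ acts by Lorentz transformations and has no torsion. It acts properly discontinuously, hence freely, on the complement of its limit set in the closed ball of causal directions, cf. \cite{ra}. So (I) holds at any point of $\HH$ whose direction is not a limit point.

Suppose instead that the limit set is the whole sphere, and let $\mathcal V$ be a small convex neighbourhood of any point of $\HH$. The attracting fixed points of loxodromic elements are dense in the sphere \cite{ra}. Conjugating one such element by a high power of another, we obtain $\gamma\in\Pi$ with independent null eigenvectors $n_1,n_2\in\mathcal V$, with eigenvalues $e^{\vartheta}$ and $e^{-\vartheta}$, $\vartheta>0$. Then
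$$
X=\frac{n_1+e^\vartheta n_2}{1+e^\vartheta}\qquad\text{and}\qquad\gamma X=\frac{e^\vartheta n_1+n_2}{1+e^\vartheta}
$$
are distinct points of $\mathcal V\cap M_0$, and (I) fails.

In the case $X_3$, a point of $\HH$ is labelled by a retarded time $u_0$ and a unit vector $\mathbf n$. A basis of its neighbourhoods meets $M_0$ in the sets
\be\label{nbd}
\big|\eta-|x|-u_0\big|<\epsilon,\qquad\big|x/|x|-\mathbf n\big|<\epsilon,\qquad\eta>1/\epsilon .
\ee
By the classification of complete flat 3-manifolds \cite{wo}, $\Pi$ is trivial, or infinite cyclic, or contains two independent translations. In the last case it contains a translation $b\neq0$ whose component along $\mathbf n$ is smaller than $\epsilon/2$ in absolute value. For large $R$, the points $x=R\mathbf n$ and $x+b$ at time $\eta=R+u_0$ both satisfy (\ref{nbd}), and (I) fails.

If $\Pi$ is infinite cyclic, it translates some line by multiples of a vector $b\neq0$. Place the origin on this line and take $\mathbf n=b/|b|$. Suppose that $x$ and $x'=\gamma x\neq x$ both satisfy (\ref{nbd}) at the same time, and let $z,z'$ be their components along $\mathbf n$. The two points are equally far from the line, so for small $\epsilon$
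$$\big||x|-|x'|\big|=|z-z'|\,\frac{z+z'}{|x|+|x'|}\geq\frac{|b|}{2}.$$
This contradicts (\ref{nbd}) when $\epsilon<|b|/4$. So (I) holds, and Theorem \ref{main} is proved.\ \rule{0.5em}{0.5em}

\section{Generic results and examples}
We now apply these results to finite time singularities, and write $\tau=t_+-t$. In the notation of \cite{ck1}, $S_2$ refers to a blow up of $H$, while $S_3$ includes the singularities with finite $H$. The labels $N_1,N_2,N_3$ mean that $a$ tends to $0$, to $a_s\neq0$ and to $\infty$. The labels $B_1,\dots,B_4$ mean that both of $|E|,|D|$, only $|D|$, only $|E|$, or neither diverges. Our first result gives the exact geometric content of these quantities.

\begin{theorem}\label{br}
Let $t_+<\infty$ and let the slices be simply connected. A necessary and sufficient condition for a future extension
\begin{description}
\item[(a)] of class $C^{0,1}$ is that $|D|$ stays bounded as $t\to t_+$;
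\item[(b)] of class $C^1$ is that $\DD$ has a finite limit;
\item[(c)] of class $C^{1,1}$ is that $|D|$ and $(\EE-\DD)/a^2$ stay bounded.
\end{description}
\end{theorem}

\begin{proof}
Assume (iii) of Theorem \ref{main} with $\C=C^{0,1}$ (respectively $C^1$). The case $X_3$ cannot occur, since there $dt=Y_0\,d\eta/\eta$ gives $t_+=\infty$. In the case $X_1$, $a$ has a positive limit and $H$ is bounded (convergent), and hence so is $\DD$. In the case $X_2$ we have $a=Y_0\sqrt s\to0$ and
\be\label{milne}
\frac{d\ln Y_0}{dv}=\frac{\dot a+1}{a^2},\qquad\DD=(\dot a-1)\,\frac{d\ln Y_0}{dv}.
\ee
The first relation gives $\dot a\to-1$, and the second shows that $\DD$ is bounded (convergent).

Conversely, let $\DD$ be bounded (convergent). If $k\geq0$, then $H$ is bounded and $a$ has a positive limit. If $k=-1$, then $\dot a^2=1+\DD a^2$, so $a$ is bounded and Lipschitz and has a limit. Whenever the limit is positive, $H^2$ is bounded (convergent), so the continuous function $H$ is too, and (iii) holds in the case $X_1$. If the limit is zero, then $\dot a\to-1$, so that $\eta_+=\infty$ and $v_+<\infty$, and (\ref{milne}) gives (ii). This proves (a) and (b). Part (c) follows from (a), condition (ii) and $Q=Y''/Y$.
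\end{proof}

As an example, take $k=-1$ and $a=\tau+\tau^3\sin\ln\tau$. Both $|E|$ and $|D|$ are bounded, but
$$\DD=6\sin\ln\tau+2\cos\ln\tau+o(1)$$
has no limit. This universe has a Lipschitz extension and no $C^1$ extension.

Further examples, again with simply connected slices, are collected below. Here $c\neq0$, and $C^\alpha$, for $\alpha$ not an integer, means $C^{r,\beta}$ with $r+\beta=\alpha$. The last column gives the best class of an extension, and `none' means that there is no H\"older extension with any exponent.
$$
\begin{array}{llll}
\text{scale factor}&\text{range}&\text{type}&\text{best class}\\ \hline
a\to\infty&\text{any }k&N_3&\text{none}\\
a\to0&k=0,1&N_1&\text{none}\\
a_s+c/\ln\tau&\text{any }k&(S_2,N_2,B_1)&\text{none}\\
a_s+c\tau^\alpha&0<\alpha<1&(S_2,N_2,B_1)&C^\alpha\\
a_s+c\tau^\alpha&1<\alpha<2&(S_3,N_2,B_3)&C^\alpha\\
a_s+c\tau^\alpha&\alpha>2,\ \alpha\notin\mathbb N&(S_3,N_2,B_4)&C^\alpha\\
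\tau+c\tau^{1+\alpha},\ k=-1&0<\alpha<2&(S_2,N_1,B_1)&C^{\alpha/2}\\
\tau+c\tau^{1+\alpha},\ k=-1&\alpha>2,\ \alpha/2\notin\mathbb N&(S_2,N_1,B_4)&C^{\alpha/2}
\end{array}
$$
The first six lines follow at once from (iii), since $X_3$ is excluded at finite time. In the last two, integration gives $s^{\alpha/2}=\tau^\alpha/(1+c\tau^\alpha)$, and hence $Y_0=(1-cs^{\alpha/2})^{-1-1/\alpha}$.

Thus a single triplet may contain a continuum of inequivalent singularities. Moreover, the ordering of the triplets by mildness in \cite{ck1} is not the ordering by regularity: the seventh line can be more regular than the third and the fourth.

The next result gives the exponent directly from the equation of state, for every spatial geometry and all values of the integration constants.

\begin{theorem}\label{fluid}
Let an \textsc{FRW} universe in general relativity contain a fluid with $p=p(\mu)$, such that $|\mu+p|/\mu^\gamma$ lies between two positive constants for large $\mu$, where $\gamma>1$. Suppose that $\mu\to\infty$ at a finite time $t_+$. A necessary and sufficient condition for a future $C^{0,\beta}$ extension, $0<\beta\leq1$, is
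$$\beta\leq\alpha:=\frac{2\gamma-2}{2\gamma-1}.$$
\end{theorem}

\begin{proof}
Write $\asymp$ for equality up to factors bounded above and below. The continuity equation reads $d\ln a=-d\mu/(3(\mu+p))$. It shows that $a\to a_s\in(0,\infty)$, with $|a-a_s|\asymp\mu^{1-\gamma}$. Then $H^2=\mu/3-k/a^2\asymp\mu$, so that $|\dot a|\asymp|a-a_s|^{-1/(2\gamma-2)}$. Integrating, we find $|a-a_s|\asymp\tau^\alpha$ and $|\dot a|\asymp\tau^{\alpha-1}$. We are in the case $X_1$, and $a$ is $C^{0,\beta}$ exactly when $\beta\leq\alpha$.
\end{proof}

For instance, the equation of state $p=-\mu-A\mu^2$, $A>0$, belongs to the family considered in \cite{not}. Its singularities with $\mu\to\infty$ have exponent exactly $2/3$.

Our last result requires neither homogeneity nor a vanishing Weyl tensor. It applies in particular, after time reversal, to spatially compact isotropic singularities in the sense of Goode and Wainwright \cite{gw} with smooth unphysical metric.

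\begin{theorem}\label{nosym}
Let $\Sigma$ be a closed connected manifold of dimension at least two, and let $\hat g$ be any smooth Lorentzian metric on $(t_-,t_++1)\times\Sigma$ with spacelike slices $t=\mathrm{const}$. Let $g=\Omega^2\hat g$ on $M=\{t<t_+\}$, with $\Omega$ smooth and positive on $M$, and let $0<\beta<1$. A necessary and sufficient condition for a future $C^{0,\beta}$ extension of $(M,g)$ is that $\Omega$ extends as a positive $C^{0,\beta}$ function near at least one point of the slice $t=t_+$.
\end{theorem}

\begin{proof}
For sufficiency, add a small neighbourhood of that point to $M$. For necessity, note that compactness of $\Sigma$ makes both spacetimes globally hyperbolic, and gives every future inextendible timelike curve of $M$ an endpoint on $t=t_+$. Theorems \ref{chart} and \ref{rigid} therefore apply. The argument leading to (\ref{iso}), with $s=t_+-t$, yields a $C^{1,\beta}$ diffeomorphism $G$ near a point of that slice with $G^*\tilde g=\Omega^2\hat g$ for $t<t_+$. The left side is $C^{0,\beta}$ and nondegenerate up to the slice.
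\end{proof}

As an example, take $\Omega=1+\tau^{\alpha(x)}$ with $\alpha:\Sigma\to(0,1)$ smooth. Whatever $\hat g$ is, a future $C^{0,\beta}$ extension exists precisely when $\alpha\geq\beta$ on a nonempty open subset of $\Sigma$. If instead $\Omega\to0$ or $\Omega\to\infty$ at the final slice, at any rate whatsoever, there is no future H\"older extension.

\section{Discussion}
We have shown that the differentiability with which an isotropic universe can be continued is fixed by the deviation equation (\ref{jac}) for light rays and, at a null boundary, by the spatial topology. The quantities introduced in \cite{ck1} acquire a precise meaning through Theorem \ref{br}, and the triplets are resolved into a continuous scale of inequivalent singularities.

The class $C^0$ is not covered, and it cannot be reached by the present method, because Theorem \ref{rigid} is false for merely continuous metrics. To see this, let $\Lambda(\vartheta)$ be the boost of rapidity $\vartheta$ in a fixed plane, and put $F(x)=\Lambda\big(\ln\ln(1/|x|)\big)x$ in Minkowski space. Then $F(x)\to0$, and $F^*m=m+O(1/\ln(1/|x|))$ is continuous at the origin, but $dF$ is unbounded.

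Two further questions remain open here. Our non-existence statements hold in every metric theory of gravity, but the extensions we construct need not solve a prescribed matter model, and one would like to know when they can be chosen to do so. It would also be interesting to find a counterpart of Theorem \ref{rigid} for anisotropic singularities, where no smooth conformal boundary is available for comparison.

\end{document}
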